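\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Field}{\mathbb{F}}
\newcommand{\xp}{\mathbf{x}^+}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\tInv}{\widehat\theta}
\newcommand{\CKm}{\mathit{CK}^-}
\newcommand{\CKa}{\widehat{\mathit{CK}}}
\newcommand{\CKt}{\widetilde{\mathit{CK}}}
\newcommand{\dt}{\widetilde\partial}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\slk}{\mathit{sl}}
\newcommand{\NE}{\mathit{NE}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\XSE}{\textit{X:SE}}
\newcommand{\XSW}{\textit{X:SW}}
\newcommand{\ONW}{\textit{O:NW}}
\newcommand{\e}{\cdot}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Distinguishing Transverse Knots by Hand]
{A Short Proof that Knot Floer Homology Distinguishes Transverse Knots}
\author{Claude}
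\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, computer-free proof of the theorem of Ng, Ozsv\'ath, and
  Thurston that the transverse invariant in knot Floer homology separates
  representatives of $m(10_{132})$, and of $m(12n_{200})$, having equal
  self-linking numbers. The argument applies without change to an infinite
  family of knots which begins with these two.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose here is to show, by inspecting two grid diagrams, that the
transverse invariant $\tInv$ of Ozsv\'ath, Szab\'o, and Thurston~\cite{OST}
is effective. We begin with the setting.

A knot in $\mathbb{R}^3$ is \emph{transverse} if the form $dz-y\,dx$ is
positive along it. A knot type is \emph{transversely simple} if the
self-linking number $\slk$ classifies its transverse representatives up to
transverse isotopy. The first nonsimple knot types were found by Birman and
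Menasco~\cite{BirmanMenasco} and by Etnyre and Honda~\cite{EtnyreHonda}.
Ng, Ozsv\'ath, and Thurston~\cite{NOT} then found examples which are detected
by an invariant, namely the class $\tInv$ of a canonical cycle $\xp$ in the
grid complex for knot Floer homology. Their main theorem is the case $k=1,2$
of the following result. The knot types $K_k$ are defined in
Subsection~\ref{ssec:knots}, and $m$ denotes the mirror.

\begin{theorem}
  \label{thm:main}
  For every $k\geq 1$, the oriented knot type $K_k$ has transverse
  representatives $T_1$ and $T_2$ with
  \[
  \slk(T_1)=\slk(T_2)=-1,\qquad \tInv(T_1)=0,\qquad \tInv(T_2)\neq 0.
  \]
  Moreover $K_1=m(10_{132})$ and $K_2=m(12n_{200})$. In particular, $\tInv$ is
  an effective transverse invariant, and these knot types are transversely
  nonsimple.
\end{theorem}

The proof in~\cite{NOT} is a computer search through the grid complex; the
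extension to knots with more twists is suggested there, but not proved. The
closest later work is that of Khandhawit and Ng~\cite{KN}, who treat by hand a
different family, beginning with $m(10_{132})$ and continuing with $12n_{120}$
and $12n_{199}$. They prove nonvanishing by carrying out the search
of~\cite{NOT} layer by layer, and they match their two grid diagrams by
converting them to braids and applying exchange moves and a flype. We know of
no earlier computer-free treatment of $m(12n_{200})$.

The proof below needs neither a search nor braids. Its main point is that it
pays to enlarge the grid. After two stabilizations which preserve the
transverse type, \emph{no} rectangle counted by the differential ends at
$\xp$, and so $\tInv(T_2)\neq 0$. For $T_1$ we stabilize once and turn the
diagram upside down, which visibly preserves the knot type. The result
contains an $8\times 8$ block, independent of $k$, in which five rectangles
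exhibit $\xp$ as a boundary.

Several ingredients are borrowed. That $\tInv\neq0$ when no rectangle ends at
$\xp$ is a familiar remark; for direct inspections of this kind in other
examples, see~\cite[Chapter~12]{OSS} and~\cite{Plamenevskaya}. Our vanishing
lemma is modeled on the three-state computation in~\cite{KN}. Turning a
diagram upside down is the Legendrian mirror operation, whose effect on the
invariants is studied in~\cite{OST}. From~\cite{NOT} we use only the names of
the knots presented by two explicit grid diagrams. We do not discuss the
refined invariant $\delta_1\circ\tInv$ which is also considered there.

Section~\ref{sec:prelim} fixes conventions and states the standard facts that
we need. Section~\ref{sec:examples} constructs the examples and proves
Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Knot Floer homology}

We work over $\Field=\mathbb{Z}/2$ and follow~\cite{MOS,MOST}. A \emph{grid
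diagram} $G$ of size $n$ is an $n\times n$ array of squares on the torus, with
one $X$ and one $O$ in each row and each column, in distinct squares. Columns
are numbered cyclically to the right and rows cyclically upward. We record $G$
by tuples $X=(x_1,\dots,x_n)$ and $O=(o_1,\dots,o_n)$, where $x_i$ and $o_i$
are the rows of the markings in column~$i$. All our diagrams represent knots.

The \emph{square} $(i,j)$ lies in column $i$ and row $j$, and the \emph{point}
$(i,j)$ is its upper right corner. A \emph{state} is a permutation
$\y=(y_1,\dots,y_n)$, viewed as the set of points $(i,y_i)$. For $a\neq b$,
write $(a,b]$ for the cyclic interval $\{a+1,\dots,b\}$. If $\y$ contains the
points $(a,c)$ and $(b,d)$, then the \emph{rectangle} of squares
\[
(a,b]\times(c,d]
\]
goes from $\y$ to the state in which these two points are replaced by $(a,d)$
and $(b,c)$. It is \emph{empty} if its interior misses $\y$, and
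\emph{unmarked} if it contains no $X$ and no $O$.

The complex $\CKm(G)$ is freely generated by the states over
$\Field[U_1,\dots,U_n]$. Its differential counts empty rectangles containing
no $X$, with a factor $U_i$ if the $i$th $O$ is covered. Setting $U_1=0$ gives
$\CKa(G)$, whose homology is knot Floer homology. Setting every $U_i=0$ gives
$\CKt(G)$, whose differential $\dt$ counts empty unmarked rectangles.

\subsection{Transverse knots and grid diagrams}

Cut the torus open to a square. Join $O$ to $X$ in each row and $X$ to $O$ in
each column, with horizontal segments passing over vertical ones. After a
clockwise turn by $45^\circ$, this knot diagram becomes the front of an
oriented Legendrian knot $L(G)$, whose cusps are the northeast and southwest
corners. Let $T(G)$ be the positive transverse pushoff of $L(G)$. Let $w$ be
the writhe of the diagram, and let $\NE_X,\NE_O,\SW_X,\SW_O$ count the corners
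of each kind by marking. The usual formulas for a front read
\begin{equation}
\label{eq:classical}
\begin{aligned}
\tb(L(G))&=w-\tfrac12(\NE_X+\NE_O+\SW_X+\SW_O),\\
r(L(G))&=\tfrac12(\NE_X-\NE_O-\SW_X+\SW_O),
\end{aligned}
\end{equation}
and $\slk(T(G))=\tb(L(G))-r(L(G))$.

Let $\rho(G)$ be the result of turning $G$ through $180^\circ$, with each
marking keeping its letter. This rotates the oriented knot diagram in its
plane, exchanging northeast and southwest corners. Hence
\begin{equation}
\label{eq:rho}
\text{$L(\rho(G))$ and $L(G)$ have equal oriented knot types, equal $\tb$,
and opposite $r$.}
\end{equation}

We use a single move on grid diagrams, a generalized stabilization in the
sense of Dynnikov~\cite{Dynnikov}, described as in~\cite{DS}. Take a marking
in a square $(a,c)$, and insert a new column $b$ and a new row $d$. Suppose
that $R$ is a rectangular block of squares which has $(a,c)$ and $(b,d)$ as
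opposite corners and contains no other marking. Erase the given marking, write
its letter in $(a,d)$ and $(b,c)$, and write the other letter in $(b,d)$. We
call this \emph{stabilizing $(a,c)$ toward $(b,d)$}. The \emph{type} of the
move consists of the erased letter and its position in $R$; thus $\XSW$ means
that an $X$ was erased from the southwest corner. We write $i'$ for a new row
or column inserted immediately after~$i$.

\begin{lemma}
  \label{lem:move}
  Moves of types $\XSE$ and $\ONW$ preserve the Legendrian isotopy class of
  $L(G)$. Moves of type $\XSW$ preserve the transverse isotopy class of $T(G)$.
\end{lemma}

\begin{proof}
  When $R$ is $2\times2$, the move is an ordinary stabilization and the
  statement is in~\cite{OST}. It is also shown there that $L(G)$ is unchanged
  by cyclic permutations and by commutations, which exchange adjacent rows or
  columns whose pairs of markings are not interleaved. In general, start with
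  the $2\times 2$ move, slide the new column to position $b$, and then slide
  the new row to position $d$. Each step is a commutation, since $R$ contains
  no other marking.
\end{proof}

\subsection{The transverse invariant}

The state $\xp=(x_1,\dots,x_n)$ is a cycle in $\CKm(G)$, and $\tInv(T(G))$ is
its class in $H_*(\CKa(G))$. By~\cite{OST}, if $T(G)$ and $T(G')$ are
transversely isotopic, then some isomorphism
$H_*(\CKa(G))\to H_*(\CKa(G'))$ matches these classes. So the vanishing of
$\tInv$ depends only on the transverse isotopy class. The following criterion
is standard.

\begin{lemma}
  \label{lem:tilde}
  We have $\tInv(T(G))=0$ if and only if $\xp$ is a boundary in $\CKt(G)$.
\end{lemma}

\begin{proof}
  For $1\leq i<n$, multiplication by $U_{i+1}$ is injective on
  $C_i=\CKm(G)/(U_1,\dots,U_i)$, with cokernel $C_{i+1}$. It is chain homotopic
  to multiplication by $U_1$ \cite[Lemma~2.9]{MOST}, which is zero on $C_i$. By
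  the long exact sequence, $H_*(C_i)\to H_*(C_{i+1})$ is injective. Thus
  $H_*(\CKa(G))\to H_*(\CKt(G))$ is injective.
\end{proof}

\section{Examples}
\label{sec:examples}

In this section we prove Theorem~\ref{thm:main}. We define a grid diagram
$G_k$, and obtain from it one diagram for each of $T_2$ and $T_1$.

\subsection{$m(10_{132})$, $m(12n_{200})$, and the knots $K_k$}
\label{ssec:knots}

Fix $k\geq1$ and put $n=2k+7$. Let $G_k$ be the diagram of size $n$ with
\[
X=(2,1,6,7,3,5,4,n-1,x_9,\dots,x_n),\qquad
O=(8,5,n,4,6,2,1,3,o_9,\dots,o_n),
\]
where, for $9\leq i\leq n$,
\[
(x_i,o_i)=
\begin{cases}
(n+9-i,\;n+7-i) & \text{if $i$ is odd,}\\
(n+7-i,\;n+9-i) & \text{if $i$ is even.}
\end{cases}
\]
See Figure~\ref{fig:G}. This is a knot, which visits the columns in the order
\[
1,\quad n-1,n-3,\dots,8,\quad 5,3,\quad 9,11,\dots,n,\quad 4,7,2,6.
\]
Let $K_k$ be the oriented knot type of $L(G_k)$.

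\begin{figure}[ht]
\[
\begin{array}{r|ccccccccccc}
 4&X &\e&\e&\e&\e&\e&\e&\e&O &\e&\e\\
 3&\e&O &\e&\e&\e&\e&\e&\e&\e&X &\e\\
 2&\e&\e&\e&\e&\e&X &\e&\e&\e&\e&O \\
 1&O &\e&\e&\e&\e&\e&X &\e&\e&\e&\e\\
11&\e&\e&X &\e&\e&\e&\e&O &\e&\e&\e\\
10&\e&X &\e&O &\e&\e&\e&\e&\e&\e&\e\\
 9&\e&\e&O &\e&X &\e&\e&\e&\e&\e&\e\\
 8&\e&\e&\e&X &\e&O &\e&\e&\e&\e&\e\\
 7&\e&\e&\e&\e&O &\e&\e&\e&X &\e&\e\\
 6&\e&\e&\e&\e&\e&\e&\e&X &\e&O &\e\\
 5&\e&\e&\e&\e&\e&\e&O &\e&\e&\e&X \\ \hline
  &7 &8 &9 &10&11&1 &2 &3 &4 &5 &6
\end{array}
\]
\caption{The diagram $G_2$. Increasing $k$ lengthens the twist region in
columns $9,\dots,n$.}
\label{fig:G}
\end{figure}

\begin{proposition}
  \label{prop:knots}
  The knot $L(G_k)$ has $\tb=-1$ and $r=0$. Furthermore $K_1=m(10_{132})$ and
  $K_2=m(12n_{200})$.
\end{proposition}

\begin{proof}
  Cut the torus as in Figure~\ref{fig:G}, with column $7$ on the left and row
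  $5$ at the bottom. The crossings lie in the following squares:
  \begin{align*}
  \text{positive:}\quad&(8,1),\ (1,n),\ (2,n),\ (3,7),\ (4,3),\ (5,2),\
     \text{and $(i,n+8-i)$ for $9\leq i\leq n$;}\\
  \text{negative:}\quad&(1,1),\ (2,7),\ (4,2).
  \end{align*}
  So $w=2k+2$. The northeast $X$'s are in columns $2,5$ and the odd columns
  $i\geq11$; the southwest $X$'s are in column $3$ and the even columns
  $i\geq8$. The northeast $O$'s are in columns $3,4,6$ and the even columns
  $i\geq10$; the southwest $O$'s are in columns $2,7$ and the odd columns
  $i\geq 9$. Thus $\NE_X=\SW_X=k+1$ and $\NE_O=\SW_O=k+2$,
  and~\eqref{eq:classical} gives $\tb=-1$, $r=0$.

  Next, stabilize $(1,2)$ toward $(8',6')$ by a move of type $\XSE$. This is
  allowed, as columns $9,\dots,n,1$ have no other marking in rows $2,\dots,6$.
  Renumbering from column $7$ and row~$5$, we obtain for $k=1$ and $k=2$
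  respectively
  \begin{align*}
  X&=(10,5,8,6,3,7,2,4,9,1), & O&=(7,9,3,4,5,1,6,10,2,8);\\
  X&=(12,7,10,8,5,6,3,9,2,4,11,1), & O&=(9,11,3,6,7,4,5,1,8,12,2,10).
  \end{align*}
  These are the diagrams $L_2$ of $m(10_{132})$ and $L_2'$ of $m(12n_{200})$
  listed in~\cite[Section~3.1]{NOT}.
\end{proof}

\subsection{The nonvanishing representative}

Apply two moves of type $\XSW$ to $G_k$: stabilize $(5,3)$ toward $(6',4')$,
and $(9,n)$ toward $(1',1')$. The first block meets the old columns $5,6$ and
rows $3,4$. The second meets the old columns $9,\dots,n,1$ and rows $n,1$.
Neither contains a second marking. Call the result $B_k$; see
Figure~\ref{fig:B}. (These moves are chosen to put an $O$ in each of the
squares $(7,5)$ and $(2,2)$ of $G_k$, which are unmarked rectangles ending
at~$\xp$.)

\begin{figure}[ht]
\[
\begin{array}{r|ccccccccccccc}
 1 &\e&X &\e&\e&\e&\e&\e&O &\e&\e&\e&\e&\e\\
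11 &X &\e&O &\e&\e&\e&\e&\e&\e&\e&\e&\e&\e\\
10 &\e&\e&\e&\e&\e&\e&\e&\e&\boxed{X}&\e&O &\e&\e\\
 9 &\e&\e&\e&\e&\e&\e&\e&\e&\e&O &\e&X &\e\\
 8 &\e&\e&\e&\e&\e&\e&\e&\e&\e&\e&X &\e&O \\
 7 &\e&\e&\e&X &\e&\e&\e&\e&\e&\e&\e&O &\e\\
 6 &\e&\e&X &\e&O &\e&\e&\e&\e&\e&\e&\e&\e\\
 5 &\e&O &\e&\e&\e&X &\e&\e&\e&\e&\e&\e&\e\\
 4'&\e&\e&\e&\e&X &\e&O &\e&\e&\e&\e&\e&\e\\
 4 &\e&\e&\e&O &\e&\e&\e&X &\e&\e&\e&\e&\e\\
 3 &\e&\e&\e&\e&\e&\e&X &\e&O &\e&\e&\e&\e\\
 2 &\e&\e&\e&\e&\e&O &\e&\e&\e&\e&\e&\e&\boxed{X}\\
 1'&O &\e&\e&\e&\e&\e&\e&\e&\e&\boxed{X}&\e&\e&\e\\ \hline
   &1'&2 &3 &4 &5 &6 &6'&7 &8 &9 &10&11&1
\end{array}
\]
\caption{The diagram $B_2$. Every unboxed $X$ belongs to a triangle.}
\label{fig:B}
\end{figure}

\begin{proposition}
  \label{prop:nonzero}
  In $B_k$, no unmarked rectangle ends at $\xp$.
\end{proposition}

\begin{proof}
  Suppose that $R=(a,b]\times(c,d]$ is such a rectangle. The squares $(a,d)$
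  and $(b,c)$ then contain $X$'s. We rule out each possibility for $(a,d)$.

  Call the following pattern, in consecutive rows and columns, a
  \emph{triangle}:
  \[
  \begin{array}{ccc} \e&X&\e\\ X&\e&O \end{array}
  \]
  If $(a,d)$ is the lower $X$ of a triangle, then the displayed $O$ forces $R$
  to have width one. So $(b,c)$ is the upper $X$, and $R$ covers the whole
  column of that $X$ apart from the $X$ itself, including an $O$. If $(a,d)$
  is the upper $X$, then the displayed $O$ forces $R$ to have height one. So
  $(b,c)$ is the lower $X$, and $R$ covers the rest of the row of the upper
  $X$, again including an $O$. Hence $(a,d)$ belongs to no triangle.

  Now $B_k$ has triangles whose lower $X$'s are in columns $1',3,5,6'$ and in
  the even columns $i\geq10$. This leaves three $X$'s.
  \begin{itemize}
  \item If $(a,d)=(8,n-1)$, the $O$ at $(9,n-2)$ forces $c=n-2$, and the $O$
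    in row $n-1$, two columns to the right of $a$, forces $b=9$. But then
    $(b,c)$ is not an $X$.
  \item If $(a,d)=(9,1')$, the next column has its $O$ in row $n-1$. So
    $c\in\{1,n,n-1\}$, whence $b\in\{2,1',8\}$, and $R$ contains the $O$ at
    $(1',1')$.
  \item If $(a,d)=(1,2)$, the $O$ at $(1',1')$ forces $c=1'$. So $b=9$, and
    $R$ contains the $O$ at $(6,2)$. \qedhere
  \end{itemize}
\end{proof}

\subsection{The vanishing representative}

Return to $G_k$, and stabilize the $O$ at $(1,8)$ toward $(7',7')$ by a move of
type $\ONW$. This is allowed because the $X$ in row $8$ lies outside columns
$1,\dots,7$. Apply $\rho$, and call the result $A_k$. Number its rows and
columns so that the old labels $7',7,6,\dots,1$ become $1,2,\dots,8$. Then
$A_k$ satisfies
\begin{equation}
\label{eq:block}
(x_1,\dots,x_8)=(1,5,4,6,2,3,8,7),\qquad (o_2,o_3,o_4,o_7)=(8,7,3,4).
\end{equation}
These markings are shown in Figure~\ref{fig:A}.

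\begin{figure}[ht]
\[
\begin{array}{r|cccccccc}
8&\e&O &\e&\e&\e&\e&X &\e\\
7&\e&\e&O &\e&\e&\e&\e&X \\
6&\e&\e&\e&X &\e&\e&\e&\e\\
5&\e&X &\e&\e&\e&\e&\e&\e\\
4&\e&\e&X &\e&\e&\e&O &\e\\
3&\e&\e&\e&O &\e&X &\e&\e\\
2&\e&\e&\e&\e&X &\e&\e&\e\\
1&X &\e&\e&\e&\e&\e&\e&\e\\ \hline
 &1 &2 &3 &4 &5 &6 &7 &8
\end{array}
\]
\caption{The markings listed in~\eqref{eq:block}. No others will be used.}
\label{fig:A}
\end{figure}

\begin{lemma}
  \label{lem:zero}
  If a grid diagram $G$ satisfies~\eqref{eq:block}, then $\xp$ is a boundary in
  $\CKt(G)$.
\end{lemma}

\begin{proof}
  Let $N$ be the size of $G$. Consider the following states, which agree with
  $\xp$ after the eighth entry:
  \begin{align*}
  \y_1&=(1,5,4,6,2,3,7,8,\dots), & \z_1&=(1,5,4,7,2,3,6,8,\dots),\\
  \y_2&=(1,4,5,7,2,3,6,8,\dots), & \z_2&=(4,1,5,7,2,3,6,8,\dots),\\
  \y_3&=(4,7,5,1,2,3,6,8,\dots).
  \end{align*}
  We claim that
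  \begin{equation}
  \label{eq:boundary}
  \dt\y_1=\xp+\z_1,\qquad \dt\y_2=\z_1+\z_2,\qquad \dt\y_3=\z_2,
  \end{equation}
  so that $\xp=\dt(\y_1+\y_2+\y_3)$.

  An unmarked rectangle $(a,b]\times(c,d]$ leaving $\y_j$ contains the square
  $(b,d)$, so the point $(b,d)$ is not in $\xp$. There are nine such points.
  For each, the markings of Figure~\ref{fig:A} in row $d$ restrict $a$, and
  those in column $b$ restrict $c$. The last column of the table lists the
  points of $\y_j$ which obey both restrictions.
  \[
  \begin{array}{c|c|c|c|l}
  (b,d) & j & a & c & (a,c)\\ \hline
  (8,8) & 1,2,3 & 7 & 7 & (7,7)\text{, for $j=1$ only}\\
  (7,7) & 1 & 3,4,5,6 & 4,5,6 & (4,6),\ (3,4)\\
  (7,6) & 2,3 & 4,5,6 & 4,5 & \text{none}\\
  (3,5) & 2,3 & 2 & 4 & (2,4)\text{, for $j=2$ only}\\
  (4,7) & 2 & 3 & 6 & \text{none}\\
  (2,4) & 2 & 7,\dots,N,1 & 8,\dots,N,1,2,3 &
          (1,1)\text{, and those with }a,c\geq 8\\
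  (1,4) & 3 & 7,\dots,N & 1,2,3 & \text{none}\\
  (2,7) & 3 & 8,\dots,N,1 & 5,6 & \text{none}\\
  (4,1) & 3 & 1,2,3 & 6,\dots,N & (2,7)
  \end{array}
  \]
  The rectangle with $(a,c)=(3,4)$ contains the $X$ at $(4,6)$, and those with
  $a,c\geq8$ contain the $X$ at $(1,1)$. Five rectangles remain:
  \begin{align*}
  (7,8]\times(7,8]&\colon\ \y_1\to\xp, & (4,7]\times(6,7]&\colon\ \y_1\to\z_1,\\
  (2,3]\times(4,5]&\colon\ \y_2\to\z_1, & (1,2]\times(1,4]&\colon\ \y_2\to\z_2,\\
  (2,4]\times(7,1]&\colon\ \y_3\to\z_2.
  \end{align*}
  Each lies within rows $7,8$ or within columns $2,3,4$, all of whose markings
  appear in Figure~\ref{fig:A}, and we see there that each is unmarked. The
  first four are empty because they have width or height one, and the last is
  empty because it misses the point $(3,5)$. This proves~\eqref{eq:boundary}.
\end{proof}

\subsection{Transverse nonsimplicity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
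  Put $T_1=T(A_k)$ and $T_2=T(B_k)$. By Proposition~\ref{prop:knots},
  Lemma~\ref{lem:move}, and~\eqref{eq:rho}, both have oriented knot type $K_k$
  and $\slk=-1$, and $K_1$, $K_2$ are the knots named in the theorem. The cycle
  $\xp$ is a boundary in $\CKt(A_k)$ by Lemma~\ref{lem:zero}. In $\CKt(B_k)$ it
  appears in the differential of no state, by Proposition~\ref{prop:nonzero},
  and so it is not a boundary. Lemma~\ref{lem:tilde} now gives $\tInv(T_1)=0$
  and $\tInv(T_2)\neq0$.
\end{proof}

We remark finally that the knots $K_k$ are pairwise distinct. Changing the
crossing at $(9,n-1)$ in the diagram for $K_{k+1}$ removes a full twist and
yields $K_k$. The oriented resolution of that crossing is a two-component
link, whose components cross each other exactly at the first six positive
crossings listed in the proof of Proposition~\ref{prop:knots}. Its linking
number is therefore $3$. By the skein relation, the coefficient of $z^2$ in the
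Conway polynomial of $K_k$ increases by $3$ at each step.

\end{document}
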